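\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\textrm{-}\mathsf{CA}_0}
\newcommand{\ti}{\Pi^1_1\textrm{-}\mathsf{TI}}
\newcommand{\ind}{\Sigma^1_1\textrm{-}\mathsf{IND}}
\newcommand{\dc}{\Sigma^1_1\textrm{-}\mathsf{DC}}
\newcommand{\rfn}{\Sigma^1_3\textrm{-}\mathsf{RFN}}
\newcommand{\td}{\textrm{-}\mathsf{TD}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{How strong is $\Delta^0_4$ Turing determinacy?}
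\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turing determinacy for a pointclass says that each degree-invariant member of the pointclass contains a cone of Turing degrees or is disjoint from one. Montalb\'an and Shore proved $\Delta^0_4$ Turing determinacy from $\atr$ and $\Pi^1_1$ transfinite induction, and left open whether the transfinite induction is needed. We show that it is. Over $\aca$, $\Delta^0_4$ Turing determinacy is equivalent to $\atr+\ti$, and hence to $\atr$ with $\Sigma^1_1$ dependent choice. In particular, it fails in some $\omega$-model of $\atr$.

The equivalence holds level by level in the difference hierarchy over $\Sigma^0_3$, with the finite levels together corresponding to $\Sigma^1_1$ induction. We also show that $\Sigma^0_4$ Turing determinacy implies $\Pi^1_1$-comprehension over $\aca$, and we identify a fragment of it that is equivalent to $\Pi^1_1$-comprehension.
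\end{abstract}

\section{Introduction}

Martin's cone theorem \cite{martin} says that a determined set of reals which is closed under Turing equivalence either contains or avoids all reals of sufficiently high degree. This consequence of determinacy, known as \emph{Turing determinacy}, is a basic tool in the global theory of the degrees. Since the work of Friedman \cite{friedman} it has also been one of the main examples of a statement about Borel sets that needs strong axioms. Already its $\Sigma^0_5$ case is unprovable in second-order arithmetic (see \cite{ms-turing}).

For lower pointclasses, one can ask which fragment of second-order arithmetic is needed. This is a question of \emph{reverse mathematics} \cite{simpson}, and a full answer consists of an equivalence, proved in a weak base theory, between the statement and a system of axioms. Write $\Gamma\td$ for Turing determinacy restricted to the pointclass $\Gamma$. Montalb\'an and Shore \cite{ms-turing} showed that $\Sigma^0_3\td$ is equivalent over $\aca$ to arithmetical transfinite recursion, $\atr$. They also proved $\Delta^0_4\td$ in $\atr$ extended by the scheme $\ti$ of transfinite induction for $\Pi^1_1$ formulas. This is in sharp contrast to ordinary $\Delta^0_4$ determinacy, which second-order arithmetic does not prove \cite{ms-limits}.

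The exact strength of $\Delta^0_4\td$ was left open in \cite{ms-turing}. The lower bound was just $\atr$, inherited from $\Sigma^0_3\td$. It was not known whether $\ti$ can be dropped from the proof, or replaced by induction on the natural numbers.

We settle this problem by showing that $\Delta^0_4\td$ implies $\ti$. Thus $\Delta^0_4\td$ is equivalent to a known system strictly between $\atr$ and $\pica$, with proof-theoretic ordinal $\varphi 1\omega 0$. No amount of induction on the natural numbers suffices to prove it over $\atr$. Our argument also determines the strength of Turing determinacy at each level of the difference hierarchy over $\Sigma^0_3$, and for a class just beyond that hierarchy. In the table below, the equivalences are over $\aca$. The first row and the upper bound in the third are from \cite{ms-turing}.

\begin{center}
\begin{tabular}{ll}
Turing determinacy for & is equivalent to\\ \hline
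$\Sigma^0_3$ classes & $\atr$\\
all finite differences of $\Sigma^0_3$ classes & $\atr+\ind$\\
$\Delta^0_4$ classes & $\atr+\ti$\\
countable unions of differences of invariant $\Sigma^0_3$ classes & $\pica$
\end{tabular}
\end{center}

The classes in the last row are $\Sigma^0_4$. So $\Sigma^0_4\td$ implies $\pica$, and any lower bound for $\Sigma^0_4\td$ proved over $\pica$ already holds over $\aca$.

The difficulty in these reversals is that the base of a cone has no evident reason to carry any information. Our main tool is a lemma that forces it to do so. To a linear order $L$ we attach an exponential $L^*$, and we consider the reals that compute a descending sequence in $L^*$ but none in $L$. If $L$ is ill-founded, then such reals occur above every oracle that does not itself compute a descending sequence in $L$. So the base of a cone avoiding them computes a descending sequence in $L$ whenever there is one.

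Section \ref{sec:basic} fixes notation and collects the results we quote. Section \ref{sec:games} gives the upper bounds in the form we need. The lemma on descending sequences is proved in Section \ref{sec:descending}. It is applied to comprehension in Section \ref{sec:comprehension}, and to induction and reflection in Section \ref{sec:induction}.

\section{Basic notions}\label{sec:basic}

\subsection{Second-order arithmetic}

We follow \cite{simpson}. The theory $\aca$ has comprehension and induction for arithmetical formulas. The theory $\atr$ allows arithmetical comprehension to be iterated along any well-order, and $\pica$ has comprehension for $\Pi^1_1$ formulas. All formulas may contain set parameters.

Linear orders have subsets of $\bbn$ as their fields. A \emph{descending sequence} is always infinite and strictly descending, unless we call it finite. For a well-order $\alpha$, let $\ti(\alpha)$ be transfinite induction along $\alpha$ for $\Pi^1_1$ formulas. We use it in the contrapositive form:
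\begin{quote}
if some element of $\alpha$ satisfies a given $\Sigma^1_1$ formula, then there is a least such element.
\end{quote}
The scheme $\ti$ asserts $\ti(\alpha)$ for all well-orders $\alpha$. The statement that $\ti(k)$ holds for every finite order $k\in\bbn$ is the $\Sigma^1_1$ least number principle. It is equivalent to $\Pi^1_1$ induction, and also to $\Sigma^1_1$ induction, $\ind$.

We write $\dc$ for $\Sigma^1_1$ dependent choice. The \emph{$\omega$-model reflection} scheme $\rfn$ says that every true $\Sigma^1_3$ formula holds in some countable coded $\omega$-model of $\aca$ containing its parameters.

\begin{theorem}[see \cite{simpson}, Sections V.1, V.8 and VIII.5]\label{thm:standard}\
\begin{itemize}
\item[(a)] $\aca$ proves that the Kleene--Brouwer order of a tree without infinite paths is a well-order. For each $\Sigma^1_1$ formula $\varphi(i)$, it proves that there is a sequence of linear orders $K_i$ such that $\varphi(i)$ holds iff $K_i$ is ill-founded.
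\item[(b)] $\atr$ proves the determinacy of open games on $\bbn$, the $\Sigma^1_1$ axiom of choice, and the existence of the $\omega$-jump of every set.
\item[(c)] $\ti$, $\dc$ and $\rfn$ are equivalent over $\aca$.
\item[(d)] If a recursively axiomatized extension $T$ of $\aca$ has an $\omega$-model, then it has one in which there is no countable coded $\omega$-model of $T$.
\end{itemize}
\end{theorem}

\subsection{Degrees and cones}

A \emph{class} is a collection of subsets of $\bbn$ defined by a formula. It is $\Delta^0_4$ if both it and its complement are defined by $\Sigma^0_4$ formulas. It is \emph{invariant} if it is closed under Turing equivalence. The \emph{cone} with base $W$ is the class $\{Z: Z\ge_T W\}$. Any two cones contain a common cone.

\begin{definition}
$\Gamma\td$ is the statement that every invariant class in $\Gamma$ contains a cone or is disjoint from a cone.
\end{definition}

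This is equivalent to the determinacy of the games on $\{0,1\}$ with invariant payoff in $\Gamma$. A player who has a cone on his side wins by playing its base, and conversely a winning strategy is the base of a suitable cone \cite{martin}.

\begin{theorem}[\cite{ms-turing}]\label{thm:ms}
$\aca+\Sigma^0_3\td$ proves $\atr$.
\end{theorem}

We use Theorem \ref{thm:ms} only to lower the base theory of our equivalences from $\atr$ to $\aca$.

By the usual normal form, a uniformly $\Sigma^0_3$ family of classes $C_i$ can be written as
\begin{equation}\label{eq:normal}
Z\in C_i \iff \exists n\,\forall m\,\exists \ell\; R(i,n,m,Z\rest\ell),
\end{equation}
where $R$ is a set, and $R(i,n,m,\tau)$ is preserved when the binary string $\tau$ is extended.

\paragraph{Notational convention.} The symbol $\bbn$ denotes the numbers of the theory in which we reason, and $\omega$ the standard ones. We write $\Phi_e^Z$ for the $e$-th partial function computable from $Z$. If the oracle is a partial function, a computation converges only if all its queries lie in the domain of the oracle.

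\subsection{Differences}

\begin{definition}
Let $\alpha$ be a well-order, let $\tuple{C_\xi}_{\xi\in\alpha}$ be a uniformly $\Sigma^0_3$ family, and let $c\colon\alpha\to\{0,1\}$. The \emph{index} of $Z$ is the least $\xi$ with $Z\in C_\xi$, if there is one. The class of those $Z$ which have an index $\xi$ with $c(\xi)=1$ is called an \emph{$\alpha$-difference}. We write $(\Sigma^0_3)_\alpha$ for the collection of $\alpha$-differences.
\end{definition}

Hausdorff's difference hierarchy is obtained by taking for $c$ a parity function. The $k$-differences for finite $k$ make up the boolean combinations of $\Sigma^0_3$ classes. The classes $C_\xi$ need not be invariant, even if the difference is. In $\aca$, every member of $\bigcup_\xi C_\xi$ has an index.

The next lemma is a case of the Hausdorff--Kuratowski theorem, which was formalized by MedSalem and Tanaka \cite{medsalem-tanaka}. We give a proof that fits our definition.

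\begin{lemma}\label{lem:hk}
$\aca$ proves that a class is $\Delta^0_4$ iff it is an $\alpha$-difference for some well-order $\alpha$.
\end{lemma}

\begin{proof}
The statement ``$Z$ has index $\xi$'' is the conjunction of a $\Sigma^0_3$ and a $\Pi^0_3$ formula, and ``$Z$ has no index'' is $\Pi^0_3$. So an $\alpha$-difference and its complement are both $\Sigma^0_4$.

Conversely, let $A$ be $\Delta^0_4$. There is a uniformly $\Sigma^0_3$ family $\tuple{S_j}_{j\in\bbn}$ such that
\[Z\in A\iff\exists j\;Z\notin S_{2j},\qquad Z\notin A\iff\exists j\;Z\notin S_{2j+1}.\]
Write it in the form \eqref{eq:normal}. Let $U$ be the tree of all sequences
\[u=\tuple{(n_0,\tau_0),\ldots,(n_{k-1},\tau_{k-1})}\]
such that $\tau_0\subsetneq\dots\subsetneq\tau_{k-1}$ are binary strings and $R(j,n_j,m,\tau_r)$ holds whenever $j,m\le r<k$. An infinite path would yield a set $\bigcup_r\tau_r$ belonging to every $S_j$, which is impossible. So the Kleene--Brouwer order $\alpha$ of $U$ is a well-order.

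For $u$ as above, let $C_u$ consist of those $Z$ which extend each $\tau_r$ and satisfy $\forall j\!<\!k\,\forall m\,\exists\ell\,R(j,n_j,m,Z\rest\ell)$. Every $Z$ belongs to $C_\emptyset$, so it has an index $u$, say of length $k$. If $Z$ were in $S_k$, then a witness $n_k$ and a long enough initial segment $\tau_k$ of $Z$ would extend $u$ to a node $v$ with $Z\in C_v$. Since $v$ precedes $u$ in $\alpha$, this cannot happen. Hence $Z\notin S_k$, and so $Z\in A$ iff $k$ is even. It remains to put $c(u)=1$ for the nodes $u$ of even length and $c(u)=0$ for the others.
\end{proof}

\section{Cones from open games}\label{sec:games}

The upper bounds for $\Sigma^0_3\td$ and $\Delta^0_4\td$ are due to Montalb\'an and Shore \cite{ms-turing}. We need a version that records how much induction is used. The game below is a variant of the one in Martin's proof that cofinal sets contain pointed trees.

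\begin{lemma}\label{lem:game}
For each uniformly $\Sigma^0_3$ family $\tuple{C_i}$ there is a $\Sigma^1_1$ formula $\theta(i)$ such that $\atr$ proves the following, for every set $J$.
\begin{itemize}
\item[(a)] If $\theta(i)$ holds for all $i\in J$, then there is a cone such that each $Y$ in it is Turing equivalent to a member of $C_i$, for each $i\in J$.
\item[(b)] If $\theta(i)$ fails for all $i\in J$, then $\bigcup_{i\in J}C_i$ is disjoint from a cone.
\end{itemize}
\end{lemma}

\begin{proof}
Write the family in the form \eqref{eq:normal}. In the game $G(J)$, player I opens with a triple $(i,n,e)$ where $i\in J$. Then, in round $m=0,1,\ldots$, player II plays a bit $y_m$ and player I answers with a binary string $\tau_m$. The answer is legal if it properly extends the previous answers, $R(i,n,m,\tau_m)$ holds, and $\Phi_e^{\tau_m}(m)=y_m$ within $|\tau_m|$ steps. Player I wins if all his moves are legal. The game is open for II.

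Let $\theta(i)$ say that I has a winning strategy in $G(\{i\})$. A strategy for I is winning iff it gives a legal move at every position consistent with it, so $\theta$ is $\Sigma^1_1$.

(a) By $\Sigma^1_1$ choice, some set $W$ computes a winning strategy for I in $G(\{i\})$ for every $i\in J$. Given $Y\ge_T W$ and $i\in J$, let II play the bits of $Y$ against this strategy, and put $Z=\bigcup_m\tau_m$. Then $Z\in C_i$, $Z\le_T Y$ and $\Phi_e^Z=Y$.

(b) A winning strategy for I in $G(J)$ would also win $G(\{i\})$ for the $i$ in its opening move. So by open determinacy, II has a winning strategy $s$ in $G(J)$. Suppose that $Z\ge_T s\oplus R$ and $Z\in C_i$ for some $i\in J$, with witness $n$ in \eqref{eq:normal}.

Given $e$, the oracle $Z$ can simulate the play in which I opens with $(i,n,e)$, II follows $s$, and I always answers with the shortest legal initial segment of $Z$. The bit $y_m$ is available as soon as the rounds before $m$ have been completed. By the recursion theorem, choose $e$ so that $\Phi_e^Z(m)$ is the bit $y_m$ of this very simulation. If the rounds before $m$ are completed, then $\Phi_e^Z(m)=y_m$, so every sufficiently long initial segment of $Z$ is a legal answer in round $m$. By induction, all rounds are completed. We obtain a play consistent with $s$ and won by I, a contradiction.
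\end{proof}

\begin{proposition}\label{prop:upper}
$\atr$ proves that for every well-order $\alpha$, $\ti(\alpha)$ implies $(\Sigma^0_3)_\alpha\td$.
\end{proposition}

\begin{proof}
Let $A$ be an invariant $\alpha$-difference given by $\tuple{C_\xi}$ and $c$, and take $\theta$ from Lemma \ref{lem:game}. If no $\xi$ satisfies $\theta$, then $\bigcup_\xi C_\xi$ is disjoint from a cone, and hence so is $A$.

Otherwise, let $\xi$ be the least element satisfying $\theta$. Apply part (a) of the lemma to $\{\xi\}$, and part (b) to the set of predecessors of $\xi$. We get a cone in which every $Y$ is Turing equivalent to a set of index $\xi$. By invariance, this cone is contained in $A$ if $c(\xi)=1$ and is disjoint from $A$ if $c(\xi)=0$.
\end{proof}

\section{Descending sequences}\label{sec:descending}

In this section, $L$ and $L_i$ denote linear orders with a greatest element $\top$.

\begin{definition}
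The linear order $L^*$ consists of the finite sequences
\[\tuple{(a_0,x_0),\ldots,(a_{r-1},x_{r-1})}\]
of pairs of elements of $L$ such that $a_0>_L\dots>_L a_{r-1}$. We put $s<t$ if $s$ properly extends $t$, or if at the first position where $s$ and $t$ differ, the pair in $s$ is lexicographically smaller than the pair in $t$.

For any linear order $M$, let $\Desc(M)$ be the class of sets that compute a descending sequence in $M$. Put
\[\Gap(L)=\Desc(L^*)\setminus\Desc(L).\]
\end{definition}

The class $\Desc(M)$ is invariant, and it is $\Sigma^0_3$ uniformly in $M$. The next proposition is the source of all our reversals.

\begin{proposition}\label{prop:main}
$\atr$ proves the following. Let $\tuple{L_i}_{i\in\bbn}$ be a sequence of linear orders with greatest elements, and let $A=\bigcup_i\Gap(L_i)$. Then $A$ contains no cone. If $A$ is disjoint from a cone, then the set $\{i: L_i\textrm{ is ill-founded}\}$ exists.
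\end{proposition}

The proof takes three lemmas. The order $L^*$ is a form of exponentiation, with the $a_j$ as exponents and the $x_j$ as coefficients. It is known that exponentiation can hide descending sequences. Preservation of well-orders under exponentiation is equivalent to $\aca$ \cite{girard,hirst}, and there is a computable order $M$ such that $\omega^M$ has a computable descending sequence while every descending sequence in $M$ computes $0'$ (see \cite{marcone-montalban}). Those results rest on specially constructed orders. Lemma \ref{lem:hide} below applies to \emph{every} ill-founded order, above \emph{every} oracle that fails to witness its ill-foundedness. We start with the standard observation that one jump undoes the hiding.

\begin{lemma}\label{lem:extract}
$\aca$ proves that if $Z\in\Desc(L^*)$, then $Z'\in\Desc(L)$.
\end{lemma}

\begin{proof}
Let $g\le_T Z$ be a descending sequence in $L^*$. Call $r$ \emph{stable} if there is $s$ of length $r$ such that $g(n)$ extends $s$ for all large $n$. If every $r$ is stable, then $g$ converges pointwise to an infinite sequence of pairs. This limit is computable from $Z'$, and its first coordinates descend in $L$.

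Otherwise, since $0$ is stable, there is a stable $r$ such that $r+1$ is not stable. Let $s$ witness that $r$ is stable. For all large $n$, the sequence $g(n)$ extends $s$ properly, because $g$ is injective. From then on the pairs $g(n)(r)$ are lexicographically nonincreasing, and they are not eventually constant. So one of the two coordinates is eventually nonincreasing without being eventually constant. Deleting repetitions gives a descending sequence in $L$ computable from $Z$.
\end{proof}

\begin{lemma}\label{lem:hide}
$\aca$ proves that if $L$ is ill-founded, $W\ge_T L$ and $W\notin\Desc(L)$, then $\Gap(L)$ has a member $Z\ge_T W$.
\end{lemma}

\begin{proof}
Fix a descending sequence $f$ in $L$. We build a descending sequence $g$ in $L^*$ such that no $\Phi_e^{W\oplus g}$ is a descending sequence in $L$. Then $Z=W\oplus g$ is as required.

For $s\in L^*$, let $I(s)$ be the set of elements of $L^*$ extending $s$. Its greatest element is $s$. If $\sigma$ is a finite descending sequence in $L^*$ whose terms are all greater than $s$, then an \emph{$s$-extension} of $\sigma$ is a finite descending sequence obtained by appending zero or more elements of $I(s)$ to $\sigma$.

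At the start of stage $e$ we have an element $s_e\in L^*$ with first coordinates $f(0),\ldots,f(e-1)$, and a finite descending sequence $\sigma_e$ whose terms are all greater than $s_e$. Both $s_0$ and $\sigma_0$ are empty. For $x\in L$, put
\[t(x)=s_e\cat\tuple{(f(e),x)}\in L^*.\]
The sets $I(t(x))$ lie inside $I(s_e)\setminus\{s_e\}$. If $x<_L y$, then all of $I(t(x))$ is below all of $I(t(y))$.

We define pairs $(\rho_j,x_j)$, where $\rho_j$ is a finite descending sequence whose terms are all greater than $t(x_j)$. Let $\rho_0$ be $\sigma_e$ followed by the term $s_e$, and let $x_0=\top$. Given $(\rho_j,x_j)$, search for a pair $(\rho,x)$ such that
\begin{equation}\tag{$\ast$}\label{eq:search}
\rho\textrm{ is a }t(x_j)\textrm{-extension of }\rho_j,\qquad x<_L x_j,\qquad \exists m\;\Phi_e^{W\oplus\rho}(m)=x.
\end{equation}
Let $(\rho_{j+1},x_{j+1})$ be the first pair found. Since $t(x_{j+1})$ is below all of $I(t(x_j))$, it is below every term of $\rho_{j+1}$.

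This process is computable from $W$, given the finite data $\sigma_e$, $s_e$ and $f(e)$. If every search succeeded, then $\tuple{x_j}_{j\in\bbn}$ would be a descending sequence in $L$ computable from $W$. So there is a first $j$ for which no pair satisfies \eqref{eq:search}. We end the stage by putting
\[\sigma_{e+1}=\rho_j,\qquad s_{e+1}=t(x_j).\]

The whole construction is computable from $W'\oplus f$, so it can be carried out in $\aca$. Each stage appends at least one term, and thus $g=\bigcup_e\sigma_e$ is a descending sequence in $L^*$. The terms appended at stage $d$ belong to $I(s_d)$, and these sets shrink as $d$ grows. Therefore each initial segment of $g$ that extends $\sigma_{e+1}$ is an $s_{e+1}$-extension of $\sigma_{e+1}$.

Suppose that $h=\Phi_e^{W\oplus g}$ is a descending sequence in $L$, and let $(\rho_j,x_j)$ be the last pair defined at stage $e$. If $j=0$, then $x_j=\top$. If $j>0$, then $x_j$ is a value of $\Phi_e^{W\oplus\rho_j}$ and hence of $h$. In both cases $h$ takes some value $x<_L x_j$. This value is computed from $W$ and an initial segment $\rho$ of $g$, which we may take to extend $\rho_j=\sigma_{e+1}$. But then $(\rho,x)$ satisfies \eqref{eq:search}, contrary to the choice of $j$.
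\end{proof}

The last lemma uses the forcing from Spector's construction of exact pairs \cite{spector}.

\begin{lemma}\label{lem:bound}
$\atr$ proves the following. If $W$ computes a sequence $\tuple{M_i}_{i\in\bbn}$ of linear orders, then there is a set $Z$ such that
\begin{itemize}
\item[(a)] $Z\ge_T W^{(k)}$ for every $k$,
\item[(b)] for every $i$, if $Z\in\Desc(M_i)$, then $W^{(k)}\in\Desc(M_i)$ for some $k$.
\end{itemize}
\end{lemma}

\begin{proof}
We view $Z$ as a function $\bbn\times\bbn\to\{0,1\}$ and build it as the union of a chain of partial functions $p_r$, with $p_0=\emptyset$. The domain of $p_r$ consists of the first $r$ columns and finitely many other points. For $k<r$, column $k$ differs from $W^{(k)}$ in finitely many places. Thus $p_r$ is described by finite data and is computable from $W^{(r)}$. A \emph{finite extension} of a partial function is an extension with finitely many new points in its domain.

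Let $r=\tuple{e,i}$. Call a finite extension $q$ of $p_r$ \emph{$m$-good} if $\Phi_e^q(0),\ldots,\Phi_e^q(m)$ converge and form a finite descending sequence in $M_i$. Ask whether there are a number $m$ and a finite extension $q$ of $p_r$ such that no finite extension of $q$ is $m$-good. If so, take $q$ from the first such pair. If not, take $q=p_r$. Obtain $p_{r+1}$ from $q$ by filling the rest of column $r$ according to $W^{(r)}$. The questions are uniformly $\Sigma^0_2$ in $W^{(r)}$, so the construction is computable from the $\omega$-jump of $W$.

Part (a) is immediate. For (b), suppose that $\Phi_e^Z$ is a descending sequence in $M_i$, and let $r=\tuple{e,i}$. For every $m$, the function $q$ chosen at stage $r$ has an $m$-good finite extension contained in $Z$. So the answer at that stage was negative. By searching, $W^{(r)}$ can therefore compute a chain $q_0\subseteq q_1\subseteq\cdots$ of finite extensions of $p_r$ such that $q_m$ is $m$-good. The function $m\mapsto\Phi_e^{q_m}(m)$ is a descending sequence in $M_i$.
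\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Every cone contains a cone whose base computes $\tuple{L_i}$, so it suffices to consider such bases $W$.

Apply Lemma \ref{lem:bound} to $W$ and the orders $L_i^*$, obtaining $Z\ge_T W$. If $Z\in\Desc(L_i^*)$, then $W^{(k)}\in\Desc(L_i^*)$ for some $k$. By Lemma \ref{lem:extract}, $W^{(k+1)}\in\Desc(L_i)$, and hence $Z\in\Desc(L_i)$. So $Z\notin A$, which shows that $A$ contains no cone.

Now suppose that $A$ is disjoint from the cone with base $W$. By Lemma \ref{lem:hide}, for every $i$,
\[L_i\textrm{ is ill-founded}\iff W\in\Desc(L_i).\]
The right-hand side is arithmetical, so it defines a set.
\end{proof}

\section{Turing determinacy and comprehension}\label{sec:comprehension}

For an arbitrary sequence of orders, the class in Proposition \ref{prop:main} is $\Sigma^0_4$. This already gives an exact characterization of $\Pi^1_1$-comprehension.

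\begin{theorem}\label{thm:comprehension}
Over $\aca$, the following statements are equivalent:
\begin{itemize}
\item[$(1)$] $\pica$,
\item[$(2)$] if $\tuple{C_i}$ and $\tuple{B_i}$ are uniformly $\Sigma^0_3$ families of invariant classes, then $\bigcup_i(C_i\setminus B_i)$ contains a cone or is disjoint from a cone.
\end{itemize}
\end{theorem}

\begin{corollary}
$\aca+\Sigma^0_4\td$ proves $\pica$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:comprehension}]
$(1)\Rightarrow(2)$. Let $\theta_C$ and $\theta_B$ be the formulas given by Lemma \ref{lem:game} for the two families. If $\theta_C(i)\wedge\neg\theta_B(i)$ holds for some $i$, then $C_i\setminus B_i$ contains a cone.

Otherwise, form the set $J=\{i:\theta_C(i)\}$. Every $i\in J$ satisfies $\theta_B$. By the lemma and invariance, some cone is contained in $B_i$ for all $i\in J$, and some cone is disjoint from $C_i$ for all $i\notin J$. A cone contained in both is disjoint from the union.

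$(2)\Rightarrow(1)$. Statement (2) includes $\Sigma^0_3\td$, so Theorem \ref{thm:ms} gives $\atr$. Given a $\Sigma^1_1$ formula $\varphi(i)$, take the orders $K_i$ from Theorem \ref{thm:standard}(a), and let $L_i$ be $K_i$ with a new greatest element. Apply (2) with $C_i=\Desc(L_i^*)$ and $B_i=\Desc(L_i)$. By Proposition \ref{prop:main}, the set $\{i:\varphi(i)\}$ exists.
\end{proof}

\section{Turing determinacy as an induction principle}\label{sec:induction}

If the orders in Proposition \ref{prop:main} increase along a well-order, then the union of their gaps is a transfinite difference, and hence only $\Delta^0_4$. The base of a cone then decides a $\Sigma^1_1$ property along the well-order, and arithmetical induction does the rest. The device of turning a non-arithmetical induction into an arithmetical one by means of a single decision procedure is used by Ko{\l}odziejczyk and Michalewski \cite{km} to derive determinacy from Rabin's theorem.

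We write $2\alpha$ for $\alpha\times\{0,1\}$ with the lexicographic order.

\begin{theorem}\label{thm:local}
$\atr$ proves that for every well-order $\alpha$, the following statements are equivalent:
\begin{itemize}
\item[$(1)$] $(\Sigma^0_3)_{2\alpha}\td$,
\item[$(2)$] $\ti(\alpha)$.
\end{itemize}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$. To find the least element of $2\alpha$ satisfying a $\Sigma^1_1$ formula $\varphi$, it suffices to find the least $\xi\in\alpha$ satisfying $\varphi(\xi,0)\vee\varphi(\xi,1)$. So (2) implies $\ti(2\alpha)$, and Proposition \ref{prop:upper} applies.

$(1)\Rightarrow(2)$. Let $\varphi$ be a $\Sigma^1_1$ formula satisfied by some element of $\alpha$. Take linear orders $K_\eta$ such that $\varphi(\eta)$ holds iff $K_\eta$ is ill-founded. For $\xi\in\alpha$, let $L_\xi$ consist of the pairs $(\eta,a)$ with $\eta\le\xi$ and $a\in K_\eta$, ordered lexicographically, together with a greatest element $\top$ that does not depend on $\xi$. In any descending sequence of such pairs, the first coordinate is eventually constant. Hence
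\begin{equation}\label{eq:sum}
L_\xi\textrm{ is ill-founded}\iff\exists\eta\!\le\!\xi\;\varphi(\eta).
\end{equation}
Moreover, $L_\eta$ is a suborder of $L_\xi$ for $\eta\le\xi$, so $\Desc(L_\eta)\subseteq\Desc(L_\xi)$.

Let $A=\bigcup_{\xi\in\alpha}\Gap(L_\xi)$. This class is invariant. We claim that it is the $2\alpha$-difference given by
\[C_{(\xi,0)}=\Desc(L_\xi),\qquad C_{(\xi,1)}=\Desc(L_\xi^*),\qquad c(\xi,b)=b.\]
If $Z$ has index $(\xi,1)$, then $Z\in\Gap(L_\xi)$. Conversely, let $Z\in\Gap(L_\xi)$. Then $Z$ has an index, which is at most $(\xi,1)$. The index cannot be $(\eta,0)$ for any $\eta\le\xi$, since that would put $Z$ in $\Desc(L_\eta)\subseteq\Desc(L_\xi)$. So $c$ takes the value $1$ on it, which proves the claim.

By (1), $A$ contains a cone or is disjoint from one. By Proposition \ref{prop:main}, the set $S=\{\xi: L_\xi\textrm{ is ill-founded}\}$ exists. It is nonempty, so it has a least element. By \eqref{eq:sum}, this is the least element of $\alpha$ satisfying $\varphi$.
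\end{proof}

For each $n\in\omega$, the statement $\ti(n)$ is trivially provable, so $\atr$ proves $(\Sigma^0_3)_n\td$. Quantifying over all finite levels inside the theory amounts to an induction scheme.

\begin{corollary}
Over $\aca$, the statement $\forall k\,[(\Sigma^0_3)_k\td]$ is equivalent to $\atr+\ind$.
\end{corollary}

\begin{proof}
Both sides imply $\atr$, the first by Theorem \ref{thm:ms}. Now apply Theorem \ref{thm:local} to all finite orders, noting that every $k$-difference is also a $2k$-difference.
\end{proof}

Quantifying over all well-orders gives our main result.

\begin{theorem}\label{thm:main}
Over $\aca$, the following statements are equivalent:
\begin{itemize}
\item[$(1)$] $\Delta^0_4\td$,
\item[$(2)$] $\atr+\ti$,
\item[$(3)$] $\atr+\dc$,
\item[$(4)$] $\atr+\rfn$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1). Theorem \ref{thm:ms} gives $\atr$. By Lemma \ref{lem:hk}, $(\Sigma^0_3)_{2\alpha}\td$ holds for every well-order $\alpha$, so Theorem \ref{thm:local} gives $\ti$. The converse implication $(2)\Rightarrow(1)$, which is the one proved in \cite{ms-turing}, follows from Lemma \ref{lem:hk} and Proposition \ref{prop:upper}. Finally, (2), (3) and (4) are equivalent by Theorem \ref{thm:standard}(c).
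\end{proof}

\begin{corollary}
There is an $\omega$-model of $\atr$ in which $\Delta^0_4\td$ fails. In particular, $\atr$ with the full induction scheme does not prove $\Delta^0_4\td$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:standard}(d), there is an $\omega$-model of $\atr$ in which there is no countable coded $\omega$-model of $\atr$. Since $\atr$ is axiomatized by a single $\Pi^1_2$ sentence, $\rfn$ fails in this model. By Theorem \ref{thm:main}, so does $\Delta^0_4\td$. Every $\omega$-model satisfies full induction.
\end{proof}

J\"ager and Strahm \cite{jaeger-strahm} showed that $\atr+\dc$ is proof-theoretically equivalent to the fixed point theory $\widehat{\mathsf{ID}}_{<\omega^\omega}$, whose ordinal is $\varphi1\omega0$ \cite{jkss}. By Theorem \ref{thm:main}, this is also the proof-theoretic ordinal of $\aca+\Delta^0_4\td$. In particular, $\Delta^0_4\td$ does not imply $\pica$, in contrast to $\Sigma^0_4\td$.

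\section{Further work}

\begin{description}
\item[The base theory] Turing determinacy holds trivially in any model with a greatest Turing degree, so our equivalences fail over $\mathsf{RCA}_0$. Does $\Delta^0_4\td$ or $\Sigma^0_4\td$ imply $\aca$ over $\mathsf{RCA}_0$ together with the statement that there is no greatest degree?
\item[Parameters] The classes used in our reversals have the given linear orders as parameters. What is the exact strength of Turing determinacy for parameter-free $\Delta^0_4$ classes?
\item[Other reducibilities] Lemma \ref{lem:hide} hides descending sequences from Turing reductions. Is there an analogue for arithmetical reductions, with a faster-growing operation in place of $L^*$, and does it calibrate the cone theorem for the arithmetical degrees?
\end{description}

\end{document}
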